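# An Efimov Tower in the Analog Coasting Universe beyond the Acoustic and Bogoliubov Approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linearly expanding analog universe in a Bose-Einstein condensate is predicted to create phonons log-periodically in time. This prediction neglects quantum pressure, which eventually dominates every mode, and it neglects phonon interactions. Here we remove both approximations. With the full Bogoliubov dispersion, the phonon number never vanishes and converges at late times, so the predicted geometric sequence of zeros is lost. An infinite Efimov tower nevertheless survives as a function of the *initial* time. We obtain it in closed form, with an error bound independent of the duration of the expansion. For a completed expansion it contains a Planck factor and appears in the atomic momentum distribution, and the total phonon density saturates. Finally, we derive the tower from the Schrödinger equation of $N_a$ atoms in a box, starting from the exact ground state, over a number of periods that grows as $\ln N_a$.

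---

*Introduction—* In the Efimov effect, an inverse-square attraction reduces a continuous scaling symmetry to a discrete one [1,2]. Temporal versions have been observed in expanding Fermi gases [3], studied away from exact scale invariance [4], and proposed for driven dissipative atoms [5]. Xue et al. [6] found another in analog cosmology [7]. Lowering the scattering length of a quasi-two-dimensional Bose-Einstein condensate (BEC) as $1/t^2$ simulates a coasting universe, $a(t)=t/l$ for $t_{\rm i}\le t\le t_{\rm f}$. In the acoustic approximation the phonon number is [6,8,9]

$$
N_k^{\rm ac}=\frac{\sin^2[s\ln(t_{\rm f}/t_{\rm i})]}{4s^2},\qquad s=\sqrt{\kappa^2-\tfrac14},\quad \kappa=kl. \tag{1}
$$

Reference [6] identified its log-periodicity for $\kappa>1/2$ as a temporal Efimov effect. For $\kappa<1/2$ it grows as a power law.

An Efimov tower requires large $t_{\rm f}/t_{\rm i}$, and this strains both approximations behind Eq. (1). First, the healing length grows in proportion to $t$, so each mode eventually ceases to be a phonon. Sparn et al. [8] included dispersion in their analysis of this ramp and noted that the minima no longer reach zero. Schmidt and Floerchinger [10] developed the dispersive field theory and also applied it to this ramp. To our knowledge, the fate of the discrete scaling symmetry has remained open.

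Second, the coupling spans a range $(t_{\rm f}/t_{\rm i})^2$, so linearization needs justification. Standard derivations of Bogoliubov dynamics have errors that grow exponentially with time and coupling [11,12]. For a homogeneous gas with a fixed interaction, the growth in time was recently reduced to linear [13]. The present problem also requires control of the dependence on a large, time-dependent coupling.

In this Letter, we show that quantum pressure destroys the tower in $t_{\rm f}$ but preserves an infinite tower in $t_{\rm i}$, of which Eq. (1) is one limit. We then prove that this tower is a property of the interacting many-body system. Complete derivations are in the Supplementary Material (SM). We set $\hbar=1$.

*Efimovian phonon production with quantum pressure—* Let $\epsilon_k=k^2/2m$, and let $\mu(t)=ml^2/t^2$ be the mean-field energy during the ramp. In Bogoliubov theory each density mode is an oscillator with $\omega_k^2=\epsilon_k^2+2\epsilon_k\mu$ [10]. In the variable $z=\epsilon_kt$,

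$$
f''+\Omega^2f=0,\qquad \Omega^2=1+\kappa^2/z^2 . \tag{2}
$$

The frequency is constant before $z_{\rm i}$ and after $z_{\rm f}$, and the mode starts in its vacuum. Equation (2) is the radial inverse-square problem at positive energy, which Bessel functions solve. The acoustic approximation sets that energy to zero. In terms of the healing length $\xi=t/(ml)$, one has $z/\kappa=k\xi/2$.

For any solution normalized by $i(f^*f'-ff^{*\prime})=1$, the exact phonon number is

$$
N_k=\frac{|\zeta(z_{\rm i})-\zeta(z_{\rm f})|^2}{(1-|\zeta(z_{\rm i})|^2)(1-|\zeta(z_{\rm f})|^2)},\qquad
\zeta=\frac{\Omega f-if'}{\Omega f^*-if^{*\prime}} . \tag{3}
$$

Thus $N_k=\sinh^2(d/2)$, where $d$ is the hyperbolic distance between the ends of a curve $\zeta(z)$ in the Poincaré disk, the usual space of squeezed states [14]. The geodesic curvature of this curve is

$$
\mathcal K=\frac{2\Omega^2}{|\Omega'|}=2\kappa\left[1+(k\xi/2)^2\right]^{3/2}. \tag{4}
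$$

Acoustically, $\mathcal K=2\kappa$ is constant. A hyperbolic curve of constant curvature closes only when $\mathcal K>1$, which explains both the threshold $\kappa=1/2$ and the zeros of Eq. (1). Quantum pressure makes $\mathcal K$ increase strictly, and the circle opens into a spiral.

Let $N_k(z)$ be the phonon number when the ramp stops at $z$, and let $\mathcal A_k=\sqrt{N_k(N_k+1)}$. For all $\kappa>0$ and $0<z_{\rm i}<z_{\rm f}<\infty$,

$$
\mathcal K_{\rm f}N_k+\mathcal A_k\ \ge\ \int_{z_{\rm i}}^{z_{\rm f}}N_k(z)\,\mathcal K'(z)\,dz\ >\ 0, \tag{5}
$$

with equality in the first relation at every local minimum of $N_k(z_{\rm f})$. Hence *no Efimov zero survives, for any parameters*. This is a quantitative oscillator form of the Tait–Kneser theorem, which states that a curve of monotone curvature cannot cross itself [15]. If $\mathcal K_{\rm i}>1$, there is also a ceiling,

$$
N_k\le \frac{1}{\mathcal K_{\rm i}^2-1}, \tag{6}
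$$

which reduces to the amplitude $1/4s^2$ of Eq. (1) in the acoustic limit. Applied to the late part of the ramp, Eq. (6) shows that $\zeta(z)$ converges. So $N_k$ has a limit as $t_{\rm f}\to\infty$, and its log-periodicity in $t_{\rm f}$ ends.

The discrete symmetry survives at the other end of the spiral, which winds infinitely often onto a circle as $z\to0$. For $\kappa>1/2$, choose

$$
f(z)=2^{-is}\,\Gamma(1-is)\sqrt{z/2s}\;J_{-is}(z), \tag{7}
$$

and set $D=2\operatorname{artanh}|\zeta(z_{\rm f})|$ and $\varphi=\arg\zeta(z_{\rm f})+\arctan2s$. Both are independent of $t_{\rm i}$. Our central result is that $N_k$ follows

$$
1+2N_k^{\rm E}=\frac{\kappa}{s}\cosh D-\frac{\sinh D}{2s}\cos\!\big(2s\ln z_{\rm i}+\varphi\big), \tag{8}
$$

in the precise sense that, for all $0<z_{\rm i}<z_{\rm f}\le\infty$,

$$
\Big|\operatorname{arsinh}\sqrt{N_k}-\operatorname{arsinh}\sqrt{N_k^{\rm E}}\Big|\le\frac{z_{\rm i}^2}{2\kappa-1}. \tag{9}
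$$

Equation (8) is invariant under $t_{\rm i}\to e^{-\pi/s}t_{\rm i}$. The error bound shrinks by a factor $e^{-2\pi/s}$ with each such step and does not involve $t_{\rm f}$. The tower is therefore infinite even when the mode ends far outside the acoustic regime. Its amplitude is nonzero whenever $D\neq0$, which includes all sufficiently small and all sufficiently large $z_{\rm f}$. The initial time acts as the three-body parameter, and smoothing the onset leaves the period unchanged (End Matter).

For $z_{\rm f}\to0$, Eq. (8) reduces to Eq. (1), and Eq. (1) obeys the bound (9) with $z_{\rm i}^2+z_{\rm f}^2$ in the numerator. For a completed expansion, $z_{\rm f}=\infty$, Eq. (8) becomes

$$
1+2N_k^{\rm E}=\frac{\kappa}{s}\coth\pi s-\frac{\cos\!\big[2s\ln(z_{\rm i}/2)+\arctan2s-2\arg\Gamma(1+is)\big]}{2s\sinh\pi s}. \tag{10}
$$

*Cosmology correspondence—* Equation (10) describes the interference of two sources of pairs. One is the onset of the expansion. The other is the conversion of phonons into free atoms, which alone would give the occupation

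$$
\sinh^2(D/2)=\frac1{e^{2\pi s}-1}. \tag{11}
$$

This is a Planck law for the frequency $s/t$ at the temperature $1/(2\pi t)$, which is the Hubble rate divided by $2\pi$. The same factor is known for heavy fields in de Sitter space [16]. In the coasting universe it is produced entirely by quantum pressure.

Super-horizon modes change as well. Their curvature eventually exceeds 1, and their growth stops. For fixed $0<\kappa<1/2$, with $\nu=\sqrt{1/4-\kappa^2}$, a completed expansion gives

$$
N_k\simeq\frac{(1-2\nu)\Gamma(\nu)^2}{16\pi\kappa}\left(\frac{2}{z_{\rm i}}\right)^{2\nu}\qquad(z_{\rm i}\to0). \tag{12}
$$

Consider next the density $n=2\pi\int_0^\infty kN_k\,dk$, normalized as in Ref. [6]. Acoustically it needs an ultraviolet cutoff and grows as $(t_{\rm f}/t_{\rm i})/\ln(t_{\rm f}/t_{\rm i})$. With quantum pressure, for every $t_{\rm f}$,

$$
n\le\frac{\pi}{l\xi_{\rm i}}+\frac{\pi}{3l^2}\ln\!\left(1+\frac{4l^2}{\xi_{\rm i}^2}\right). \tag{13}
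$$

It converges as $t_{\rm f}\to\infty$, and the limit satisfies

$$
n_\infty\simeq\frac{\pi^{3/2}}{l\xi_{\rm i}\sqrt{8\ln(l/\xi_{\rm i})}}\qquad(l/\xi_{\rm i}\to\infty). \tag{14}
$$

*Many-body dynamics—* We now drop the Bogoliubov approximation. Take $N_a$ bosons in a periodic square of side $L$, with

$$
H(t)=H_0+\mu(t)W,\qquad H_0=\sum_j\frac{p_j^2}{2m},\qquad W=\frac12\sum_{\mathbf q\ne0}v_q|\rho_{\mathbf q}|^2, \tag{15}
$$

where $\rho_{\mathbf q}=N_a^{-1/2}\sum_je^{-i\mathbf q\cdot\mathbf x_j}$. Up to a c-number, this is a pair interaction of strength $g=\mu L^2/N_a$ and Fourier profile $v_q$. We assume that $v_q>0$, that $B=\sum_{\mathbf q}\epsilon_qv_q$ is finite, and that there is a constant $\gamma_k$ with

$$
\big|v_q\,\mathbf k\cdot\mathbf q+v_{|\mathbf k-\mathbf q|}\,\mathbf k\cdot(\mathbf k-\mathbf q)\big|\le\gamma_kk^2\sqrt{v_qv_{|\mathbf k-\mathbf q|}}\quad\text{for all }\mathbf q. \tag{16}
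$$

For example, the profile $v_q=(1+b^2q^2)^{-3}$, of range $b$, allows $\gamma_k=5e^{3bk/2}$. The Bogoliubov frequency is now $\omega_k^2=\epsilon_k^2+2\epsilon_k\mu v_k$, so Eqs. (2)–(12) apply with $\kappa=kl\sqrt{v_k}$.

Define the many-body phonon number and density spectrum from the exact density and current, with $\dot\rho_{\mathbf k}=i[H_0,\rho_{\mathbf k}]$:

$$
c_{\mathbf k}=\frac{\omega_k\rho_{\mathbf k}+i\dot\rho_{\mathbf k}}{2\sqrt{\epsilon_k\omega_k}},\qquad
N_k^{\rm mb}=\langle c_{\mathbf k}^\dagger c_{\mathbf k}\rangle,\qquad
S_k^{\rm mb}=\frac{\omega_k}{2\epsilon_k}\langle|\rho_{\mathbf k}|^2\rangle .
$$

Let the gas start in the exact ground state of $H(t_{\rm i})$. Let $\mu\ge0$ be any nonincreasing Lipschitz ramp that stops at $t_{\rm f}$, and let $N_k$ and $S_k$ be the Bogoliubov predictions. Then for every $N_a$, every $\mathbf k\neq0$ and every $t\ge t_{\rm f}$,

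$$
\Big|\sqrt{N_k^{\rm mb}}-\sqrt{N_k}\Big|,\ \ \Big|\sqrt{S_k^{\rm mb}}-\sqrt{S_k}\Big|\ \le\ \sqrt{\frac2{N_a}}\,(3+\gamma_k)(\mathcal E+\epsilon_k)\Big(t-t_{\rm i}+\frac1{\omega_{k,\rm i}}\Big), \tag{17}
$$

where $\mathcal E^2=\big(\tfrac12\mu_{\rm i}\sum_{\mathbf q\ne0}v_q\big)^2+\mu_{\rm i}B$.

The bound is linear in both the time and the initial coupling. For the coasting ramp with $L,v,k,l,t_{\rm f},t$ fixed, it is $O(t_{\rm i}^{-2}N_a^{-1/2})$. Together with Eq. (9), it shows that $N_k^{\rm mb}-N_k^{\rm E}\to0$ uniformly over

$$
N_a^{-1/4+\delta}\le t_{\rm i}/t_{\rm f}\le N_a^{-\delta},\qquad 0<\delta<1/8. \tag{18}
$$

This window contains $(s/\pi)(1/4-2\delta)\ln N_a$ Efimov periods. An estimate exponential in $\int\mu\,dt\propto1/t_{\rm i}$ would reach only of order $\ln\ln N_a$ periods.

For the example profile with $b\le L$ and $\xi_{\rm i}\le L$, one has $\mathcal E=O(\mu_{\rm i}L^2/b^2)$. So $L$, $1/b$ and $t_{\rm f}$ may also grow as small powers of $N_a$, which reaches the continuum, the contact limit and Eq. (10) together. The bound is not uniform in $L$ at fixed density, and we do not claim that it is small for present experiments.

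*Experimental observable—* For the 3 ms ramp of Ref. [8], which used $^{39}$K, an expansion by $\sqrt8$ and a final sound speed of $1.07\,\mu$m/ms, one finds $l\approx5\,\mu$m and $t_{\rm f}\approx4.6$ ms. Over the range $k=0.4$–$2.5\,\mu{\rm m}^{-1}$ quoted in Ref. [6], $z_{\rm f}$ then runs from 0.6 to 24. Quantum pressure already matters there.

Two measurements would test our results. First, $\mathcal A_k$ is the amplitude of the Sakharov oscillations of $S_k(t)$. For $z_{\rm i}\to0$, Eq. (5) gives its value at any fixed lifted zero:

$$
\mathcal A_k^{\min}\simeq\frac{3\,(z_{\rm f}^2-z_{\rm i}^2)}{8\kappa\,(1+s^2)} . \tag{19}
$$

Second, the tower is seen by scanning the *initial* scattering length at fixed $l$ and $t_{\rm f}$. After a completed expansion the quasiparticles are bare atoms, so Eq. (10) is a momentum distribution, accessible by time of flight. At $s=1$ it oscillates between 0.039 and 0.083. One period then spans a factor $e^{2\pi}\approx535$ in scattering length, which is demanding. Larger $s$ shortens the period but suppresses the amplitude in Eq. (10) as $e^{-\pi s}/s$. Stopping at small $z_{\rm f}$ avoids this exponential suppression.

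*Summary—* Quantum pressure removes the exact zeros, the unlimited oscillation in $t_{\rm f}$ and the divergent density of the acoustic theory. Discrete scale invariance persists as an infinite tower in $t_{\rm i}$, given by Eqs. (8)–(10) for any duration of the expansion. An interacting gas of $N_a$ atoms follows this tower for at least of order $\ln N_a$ periods.

---

## End Matter

### Universality with respect to the onset

Let $\mu=(ml^2/t^2)F(t/t_{\rm i})$, where $F$ is a fixed continuous positive function with $F(x)\propto x^2$ for $x\le1$ and $F(x)=1$ for $x\ge x_1$. Without quantum pressure, this problem is invariant under a joint rescaling of $t$ and $t_{\rm i}$. In the notation of SM I, the acoustic mode $u_0$ therefore leaves the onset with coordinate $\zeta_*z_{\rm i}^{-2is}$, where $\zeta_*$ depends only on $F$ and $\kappa$.

The exact and acoustic initial vacua are a distance $O(z_{\rm i}^2)$ apart. During the onset the two states separate at a speed of at most $2|u_0|^2=O(z_{\rm i})$, over an interval of length $O(z_{\rm i})$. Equation (S7) at $z=x_1z_{\rm i}$ adds another $O(z_{\rm i}^2)$.

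Hence Eq. (8) holds with an error $O(z_{\rm i}^2)$, uniformly in $z_{\rm f}\ge x_1z_{\rm i}$, after the replacements

$$
\kappa/s\to\cosh R_*,\qquad 1/2s\to\sinh R_*,\qquad \arctan2s\to-\arg\zeta_*,
$$

where $R_*=2\operatorname{artanh}|\zeta_*|$. The period and the Planck factor do not depend on the onset.

### Restoring the acoustic law on one momentum shell

The curvature $\mathcal K$ is constant exactly when $1/\omega_k$ is linear in $t$. The shifted ramp $\mu=ml^2/t^2-\epsilon_k/2$ gives $\omega_k=\kappa/t$. Within Bogoliubov theory it makes Eq. (1) exact for that $k$ at all $t_{\rm f}$. If $k$ is the lowest wavenumber of the box, every mode remains stable.

No contact-interaction ramp achieves this for two wavenumbers. The quantity $\omega_k^2/k^2-\omega_q^2/q^2=(k^2-q^2)/4m^2$ is a nonzero constant, and a difference of two inverse squares in $t$ cannot be one.

---

## Supplementary Material

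### I. Momentum-resolved production with quantum pressure

**1. Hyperbolic representation.** Let $u$ be a normalized solution of Eq. (2), and put $y=iu'/u$. Then

$$
\operatorname{Re}y=\frac1{2|u|^2},\qquad y'=i(y^2-\Omega^2). \tag{S1}
$$

The instantaneous vacuum is $y=\Omega$. Give the half-plane $\operatorname{Re}y>0$ the metric $|dy|/\operatorname{Re}y$, with distance $d$. The phonon number obeys

$$
1+2N_k=\Omega|u|^2+\frac{|u'|^2}{\Omega}=\frac{\Omega^2+|y|^2}{2\Omega\operatorname{Re}y}=\cosh d(y,\Omega).
$$

Writing $u\propto f-\zeta f^*$ gives

$$
\zeta=M_z(y)\equiv\frac{yf-if'}{yf^*-if^{*\prime}} .
$$

The Möbius map $M_z$ is an isometry onto the Poincaré disk, and $M_z(y(z))$ is constant on solutions of Eq. (S1). The evolving state thus has the coordinate $M_{z_{\rm i}}(\Omega_{\rm i})=\zeta(z_{\rm i})$, while the final vacuum has $\zeta(z_{\rm f})$. The distance formula in the disk gives Eq. (3).

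More generally, for any path $y(z)$, the image $M_z(y(z))$ moves with speed

$$
\frac{|y'-i(y^2-\Omega^2)|}{\operatorname{Re}y}. \tag{S2}
$$

For $y=\Omega$ this is $|\Omega'|/\Omega$. Hence $d\le\ln(\Omega_{\rm i}/\Omega_{\rm f})$, which is the known bound for monotone ramps [17]:

$$
N_k\le\frac{(\Omega_{\rm i}-\Omega_{\rm f})^2}{4\Omega_{\rm i}\Omega_{\rm f}}\le\frac{\Omega_{\rm i}-1}4 . \tag{S3}
$$

**2. Floor and ceiling.** For the mode that starts in the vacuum, define

$$
n_0=\Omega|u|^2+|u'|^2/\Omega,\qquad n_1=\Omega|u|^2-|u'|^2/\Omega,\qquad n_2=2\operatorname{Re}(u^*u').
$$

Then $n_0=1+2N_k$ and $n_0^2-n_1^2-n_2^2=1$, and the initial value is $(1,0,0)$. With a dot denoting the derivative with respect to the arc length $\ln(\Omega_{\rm i}/\Omega)$, Eq. (2) gives

$$
\dot n_0=-n_1,\qquad \dot n_1=-n_0+\mathcal Kn_2,\qquad \dot n_2=-\mathcal Kn_1 . \tag{S4}
$$

These are the hyperbolic Frenet equations with curvature $\mathcal K$. They imply $\mathcal K\dot n_0=\dot n_2$, and therefore

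$$
\mathcal KN_k-\tfrac12n_2=I\equiv\int_{z_{\rm i}}^{z}N_k\,d\mathcal K . \tag{S5}
$$

Initially $\ddot n_0=1$, so $N_k>0$ just after $z_{\rm i}$. Since $\mathcal K'>0$, it follows that $I>0$ for all $z>z_{\rm i}$. The inequality $|n_2|\le2\mathcal A_k$ now gives Eq. (5).

At a local minimum, $n_1=0$, so $n_2=\pm2\mathcal A_k$. Also $\ddot n_0=n_0-\mathcal Kn_2\ge0$ there. The plus sign would give $\mathcal KN_k>\mathcal A_k$ by Eq. (S5), and then $\mathcal Kn_2>2\mathcal A_k^2/N_k=n_0+1$, a contradiction. So $n_2=-2\mathcal A_k$, and Eq. (5) is an equality.

For Eq. (19), let $z_{\rm i}\to0$ at fixed $\kappa>1/2$. As a function of $\ln(z/z_{\rm i})$, $N_k$ converges to Eq. (1) with its derivatives on bounded intervals. Its $j$th minimum therefore approaches $s\ln(z_{\rm f}/z_{\rm i})=j\pi$. Using $d\mathcal K\simeq6z\,dz/\kappa$,

$$
I\simeq\frac{3}{2\kappa s^2}\int_{z_{\rm i}}^{z_{\rm f}}z\sin^2[s\ln(z/z_{\rm i})]\,dz\simeq\frac{3(z_{\rm f}^2-z_{\rm i}^2)}{8\kappa(1+s^2)} .
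$$

Since $N_k\to0$ at the minimum, $\mathcal KN_k\ll\mathcal A_k$, and Eq. (19) follows.

For Eq. (6), let $\mathcal K_{\rm i}>1$ and set $R=\operatorname{artanh}(1/\mathcal K)$, which decreases. Define $\Delta\ge0$ and $Y$ by

$$
\cosh\Delta=n_0\cosh R-n_2\sinh R,\qquad Y=n_0\sinh R-n_2\cosh R .
$$

Then $\cosh^2\Delta-Y^2=1+n_1^2$, so $|Y|\le\sinh\Delta$. From $\mathcal K\dot n_0=\dot n_2$ we get $(\cosh\Delta)'=R'Y$, and hence $|\Delta'|\le|R'|$. Since $\Delta_{\rm i}=R_{\rm i}$, it follows that $\Delta+R\le2R_{\rm i}$. Therefore

$$
n_0=\cosh R\cosh\Delta-Y\sinh R\le\cosh(R+\Delta)\le\cosh2R_{\rm i},
$$

which is Eq. (6). Because $\mathcal K\to\infty$, applying this bound to intervals $[z,z']$ shows that $\zeta(z)$ is Cauchy as $z\to\infty$.

**3. The Efimov tower.** Let $\kappa>1/2$. The function $f_0=z^{1/2-is}/\sqrt{2s}$ is a normalized solution of the acoustic equation, in which $\Omega=\kappa/z$. By the Bessel series [18], the function (7) is $f_0$ times a power series in $z^2$ with constant term 1. It is therefore normalized too.

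Inserting $f_0$ and $\Omega=\kappa/z$ into the definition of $\zeta$ gives the limiting circle,

$$
\zeta_0(z)=\frac{\kappa-s-i/2}{\kappa+s-i/2}\,z^{-2is}=\frac{e^{-2is\ln z-i\arctan2s}}{2(\kappa+s)} . \tag{S6}
$$

Its hyperbolic radius $R_0$ satisfies $\cosh R_0=\kappa/s$ and $\sinh R_0=1/2s$.

Now take any normalized acoustic solution $u_0\propto f_0-\chi f_0^*$, with $R_\chi=d(0,\chi)$. It satisfies $|u_0|^2\le e^{R_\chi}z/2s$. The function $y_0=iu_0'/u_0$ obeys Eq. (S1) with $\Omega^2-1$ in place of $\Omega^2$. By Eq. (S2), the point $M_z(y_0(z))$ has speed $1/\operatorname{Re}y_0=2|u_0|^2$.

As $z\to0$ this point tends to $\chi$. Indeed, $f/f_0\to1$ and $f'/f_0'\to1$, while $zy_0$ stays in a compact subset of the half-plane. Integrating the speed from $0$ gives

$$
d\big(M_z(y_0(z)),\chi\big)\le\frac{e^{R_\chi}z^2}{2s}. \tag{S7}
$$

Choose $\chi=\zeta_0(z_{\rm i})$. Then $y_0(z_{\rm i})=\kappa/z_{\rm i}$ and $e^{R_0}/2s=1/(2\kappa-1)$. Also $d(\Omega_{\rm i},\kappa/z_{\rm i})=\frac12\ln(1+z_{\rm i}^2/\kappa^2)$. Therefore

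$$
d\big(\zeta(z_{\rm i}),\zeta_0(z_{\rm i})\big)\le\frac{z_{\rm i}^2}{2\kappa^2}+\frac{z_{\rm i}^2}{2\kappa-1}\le\frac{2z_{\rm i}^2}{2\kappa-1}. \tag{S8}
$$

By the hyperbolic law of cosines, the right side of Eq. (8) equals $\cosh d(\zeta_0(z_{\rm i}),\zeta(z_{\rm f}))$. Since $\operatorname{arsinh}\sqrt{N_k}=d/2$, the triangle inequality and Eq. (S8) prove Eq. (9). Using Eq. (S8) at both ends gives the stated bound for Eq. (1).

For large $z$, $J_{-is}(z)\simeq\sqrt{2/\pi z}\,\cos(z+i\pi s/2-\pi/4)$ [18]. If $f\simeq A_-e^{-iz}+A_+e^{iz}$, then $\zeta(\infty)=A_+/A_-^*$. This gives

$$
\zeta(\infty)=e^{-\pi s}\,2^{-2is}\,\frac{\Gamma(1-is)}{\Gamma(1+is)} .
$$

Hence $\cosh D=\coth\pi s$ and $\sinh D=1/\sinh\pi s$, which yields Eqs. (10) and (11).

**4. Super-horizon modes.** For any $\kappa$, the solution $f=\frac12\sqrt{\pi z}\,e^{-i\pi\nu/2}H^{(2)}_\nu(z)$ is normalized and has $\zeta(\infty)=0$. A completed expansion therefore gives

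$$
N_k=\frac{|\Omega f-if'|^2}{2\Omega}\bigg|_{z_{\rm i}} . \tag{S9}
$$

For $0<\nu<1/2$ and small $z$, the Bessel series gives [18]

$$
f=Cz^{1/2-\nu}[1+O(z^{2\nu})],\qquad zf'=Cz^{1/2-\nu}\big[\tfrac12-\nu+O(z^{2\nu})\big], \tag{S10}
$$

with $|C|^2=4^\nu\Gamma(\nu)^2/4\pi$. Together with $\kappa^2+(\frac12-\nu)^2=\frac12-\nu$, this yields Eq. (12).

### II. Momentum-integrated density

Put $\eta=\xi_{\rm i}/2l$. Then $z_{\rm i}=\eta\kappa^2$ and $n=(2\pi/l^2)\int\kappa N_k\,d\kappa$. Equations (S3) and (6) give

$$
\kappa N_k\le\frac1{4\eta}\quad(\kappa\le1),\qquad \kappa N_k\le\frac1{3\kappa(1+\eta^2\kappa^2)}\quad(\kappa\ge1).
$$

Integration gives Eq. (13), and dominated convergence gives the existence of $n_\infty$. For Eq. (14), let $\eta\to0$, put $\lambda=\ln(1/\eta)$, and split the integral into three ranges.

*Range $\kappa\ge1$.* The bound above contributes $O(\lambda)$.

*Range $1/4\le\kappa\le1$.* Write $f=\sqrt z\,h(x)$ with $x=-\ln z$, so that $h_{xx}=(\nu^2-e^{-2x})h$. The data at $x=0$ are bounded uniformly in $\kappa$. Variation of constants and Gronwall's inequality give $|h|+|h_x|=O\big((1+x)e^{x\operatorname{Re}\nu}\big)$. Since $\operatorname{Re}\nu\le\sqrt3/4$, Eq. (S9) bounds this contribution by $O(\lambda^2\eta^{-\sqrt3/2})$.

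*Range $\kappa\le1/4$.* Here $\sqrt3/4\le\nu<1/2$, and the estimates (S10) are uniform. The relative error in Eq. (12) is $O(z_{\rm i}^{2\nu}/\kappa+\eta^2)=O(\eta^{\sqrt3/2})$. Thus $\kappa N_k\simeq G(\kappa)\eta^{-2\nu}$, where

$$
G(\kappa)=\frac{(1-2\nu)\Gamma(\nu)^2}{16\pi}\left(\frac2{\kappa^2}\right)^{2\nu}
$$

is continuous and tends to $1/4$ as $\kappa\to0$. Since $2\nu=1-2\kappa^2+O(\kappa^4)$, Laplace's method gives the contribution $(8\eta)^{-1}\sqrt{\pi/2\lambda}$.

The last range dominates, and multiplying by $2\pi/l^2$ gives Eq. (14).

### III. Derivation from the many-body Schrödinger equation

Set $m=1$. Because $B<\infty$, the function $W\ge0$ is twice continuously differentiable. Multiplication by $W$ is then bounded on the Sobolev space $H^2$, and the Dyson series keeps the state $\Psi(t)$ in that space. This justifies the commutator identities below as quadratic-form identities. The ground state $\Psi_0$ is unique and positive, hence even under spatial inversion.

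**1. Exact equation for the density.** The first time derivative is

$$
\dot\rho_{\mathbf k}=iN_a^{-1/2}\sum_je^{-i\mathbf k\cdot\mathbf x_j}(\epsilon_k-\mathbf k\cdot\mathbf p_j),\qquad [\rho_{\mathbf k},\dot\rho_{-\mathbf k}]=ik^2 .
$$

A second commutator with $H$, familiar from density sum rules [19], gives

$$
\ddot\rho_{\mathbf k}+\omega_k^2\rho_{\mathbf k}=-N_a^{-1/2}T_{\mathbf k},\qquad
T_{\mathbf k}=\sum_jA_j+\mu\sum_{\mathbf q\ne0,\mathbf k}v_q(\mathbf k\cdot\mathbf q)\rho_{\mathbf q}\rho_{\mathbf k-\mathbf q}, \tag{S11}
$$

where $A_j=(\mathbf k\cdot\mathbf p_j)e^{-i\mathbf k\cdot\mathbf x_j}(\mathbf k\cdot\mathbf p_j)$. The kinetic part follows from

$$
e^{-i\mathbf k\cdot\mathbf x_j}(\epsilon_k-\mathbf k\cdot\mathbf p_j)^2=\epsilon_k^2e^{-i\mathbf k\cdot\mathbf x_j}+A_j .
$$

The term $\mathbf q=\mathbf k$ of the force, in which $\rho_0=\sqrt{N_a}$, supplies the rest of $\omega_k^2$.

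**2. Second moment of the energy.** The Laplacian of $W$ in all coordinates is $\nabla^2W=\sum_{\mathbf q}q^2v_q(1-|\rho_{\mathbf q}|^2)\le2B$. Hence

$$
\{H_0,W\}=\sum_j\mathbf p_jW\mathbf p_j-\tfrac12\nabla^2W\ge-B .
$$

Since $\dot\mu\le0$ and $\mu\ge0$,

$$
\frac{d}{dt}\|H\Psi\|^2=\dot\mu\,\big\langle\{H_0,W\}+2\mu W^2\big\rangle\le|\dot\mu|B .
$$

The constant trial function shows that the ground-state energy satisfies $0\le E_0\le\frac12\mu_{\rm i}\sum_{\mathbf q\ne0}v_q$. At all times, therefore,

$$
\|H_0\Psi\|^2+\mu^2\|W\Psi\|^2\le\|H\Psi\|^2+\mu B\le E_0^2+\mu_{\rm i}B\le\mathcal E^2 . \tag{S12}
$$

This use of monotonicity replaces the usual Gronwall estimate.

**3. Bound on the remainder.** From $A_j=e^{-i\mathbf k\cdot\mathbf x_j}(\mathbf k\cdot\mathbf p_j-k^2)(\mathbf k\cdot\mathbf p_j)$ we obtain

$$
\|A_j\Psi\|^2\le2k^4\langle p_j^4+k^2p_j^2\rangle .
$$

For $i\ne j$, $A_i^\dagger A_j$ is a unitary operator placed between two factors $(\mathbf k\cdot\mathbf p_i)(\mathbf k\cdot\mathbf p_j)$. So $|\langle A_i^\dagger A_j\rangle|\le k^4\langle p_i^2p_j^2\rangle$. Summing over $i$ and $j$,

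$$
\Big\|\sum_jA_j\Psi\Big\|^2\le8k^4\big(\|H_0\Psi\|^2+\epsilon_k\langle H_0\rangle\big)\le9k^4(\mathcal E+\epsilon_k)^2 .
$$

Next, symmetrize the second sum in $T_{\mathbf k}$ under $\mathbf q\to\mathbf k-\mathbf q$. Equation (16) and the Cauchy–Schwarz inequality bound that term pointwise by $\gamma_kk^2\mu W$. With Eq. (S12),

$$
\|T_{\pm\mathbf k}\Psi(t)\|\le k^2\Lambda,\qquad \Lambda\equiv(3+\gamma_k)(\mathcal E+\epsilon_k). \tag{S13}
$$

To check Eq. (16) for $v_q=(1+b^2q^2)^{-3}$, note that the Jacobian of $\mathbf q\mapsto v_q\mathbf q$ has norm at most $5v_q$. Also $|\nabla\ln v|\le3b$, so $v\le e^{3bk/2}\sqrt{v_qv_{|\mathbf k-\mathbf q|}}$ on the segment from $\mathbf q-\mathbf k$ to $\mathbf q$. Integrating the Jacobian along this segment gives $\gamma_k=5e^{3bk/2}$.

**4. The ground state is almost the phonon vacuum.** Write $\omega_{\rm i,f}$ for $\omega_k(t_{\rm i,f})$, and take $c_{\mathbf k}$ at $t_{\rm i}$. Equation (S11) gives

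$$
(H-E_0+\omega_{\rm i})\,c_{\mathbf k}\Psi_0=-\frac{T_{\mathbf k}\Psi_0}{k\sqrt{2N_a\omega_{\rm i}}}.
$$

Since $H\ge E_0$, and without any assumption on the spectral gap,

$$
\|c_{\pm\mathbf k}\Psi_0\|\le\delta_0\equiv\frac{k\Lambda}{\sqrt{2N_a}\,\omega_{\rm i}^{3/2}} .
$$

Furthermore, $[c_{\mathbf k},c_{\mathbf k}^\dagger]=1+[\dot\rho_{\mathbf k},\dot\rho_{-\mathbf k}]/(2\omega_{\rm i}k^2)$. The last commutator is odd under inversion, so its mean in $\Psi_0$ vanishes. Hence $1\le\|c_{-\mathbf k}^\dagger\Psi_0\|\le1+\delta_0$.

**5. Propagation.** Fix $t\ge t_{\rm f}$. Let $O$ be either $c_{\mathbf k}$, with frequency $\omega_{\rm f}$, or $\sqrt{\omega_{\rm f}}\,\rho_{\mathbf k}/k$. Then $\|O\Psi(t)\|^2$ equals $N_k^{\rm mb}$ or $S_k^{\rm mb}$, respectively. In both cases $O=w\dot\rho_{\mathbf k}-\dot w\rho_{\mathbf k}$, with numbers $w$ and $\dot w$ that satisfy

$$
|w|^2+\frac{|\dot w|^2}{\omega_{\rm f}^2}=\frac1{k^2\omega_{\rm f}} .
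$$

Extend $w$ backward in time by $\ddot w+\omega_k^2w=0$. The quantity $|w|^2+|\dot w|^2/\omega_k^2$ has the derivative $-2\dot\omega_k|\dot w|^2/\omega_k^3\ge0$. It is therefore at most $1/(k^2\omega_{\rm f})$ at all earlier times.

In the Heisenberg picture, Eq. (S11) gives $\frac{d}{dt}(w\dot\rho_{\mathbf k}-\dot w\rho_{\mathbf k})=-N_a^{-1/2}wT_{\mathbf k}$. Integrating and using Eq. (S13),

$$
O(t)\Psi_0=\big(\alpha c_{\mathbf k}+\beta c_{-\mathbf k}^\dagger\big)\Psi_0+r,\qquad \|r\|\le\frac{k\Lambda\,(t-t_{\rm i})}{\sqrt{N_a\omega_{\rm f}}} .
$$

Here $\alpha,\beta=-k(\dot w\pm i\omega_{\rm i}w)/\sqrt{2\omega_{\rm i}}$, evaluated at $t_{\rm i}$. These are exactly the coefficients of Bogoliubov theory, in which $|\beta|^2$ is $N_k$ or $S_k$. The bound on $w$ gives $|\alpha|^2+|\beta|^2\le\omega_{\rm i}/\omega_{\rm f}$. Combining this with step 4,

$$
\Big|\|O\Psi(t)\|-|\beta|\Big|\le\|r\|+(|\alpha|+|\beta|)\delta_0\le\frac{k\Lambda}{\sqrt{N_a\omega_{\rm f}}}\Big(t-t_{\rm i}+\frac1{\omega_{\rm i}}\Big).
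$$

Finally, $k^2=2\epsilon_k\le2\omega_{\rm f}$, which proves Eq. (17).
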